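\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\dz}{{\mathbb Z}}
\newcommand{\zz}{{{\mathbb Z}_2}}
\newcommand{\rp}{{\mathbb R\mathbb P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\sw}{\varpi_1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Obstructions to graph colorings by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Babson and Kozlov announced that Stiefel-Whitney classes of $\thom$
  complexes bound the chromatic number from below. For odd cycles their
  statement, which sharpens a conjecture of Lov\'asz, reads:
\begin{quote}
  {\it A graph $G$ with $\sw^k(\thom(C_{2r+1},G))\neq 0$ needs at least
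    $k+3$ colors.}
\end{quote}

\nin We prove this by adding up one cocycle for each edge of the cycle.
The sum represents the obstruction because the number of edges is odd,
and it is identically zero because every vertex lies on two edges.
\end{abstract}

\maketitle

\section{Introduction}\label{sect_intr}

The first lower bound one meets for the {\bf chromatic number} $\chi(G)$
says that an odd cycle cannot be colored with two colors. It can be
proved by counting: in a 2-coloring each edge has exactly one end of
color~1, so there are twice as many edges as vertices of that color.
Topological lower bounds go back to Lov\'asz' solution of the Kneser
conjecture,~\cite{Lo}. The purpose of this note is to show that the
topological bound coming from odd cycles follows from the same count.

Our graphs are undirected and have no loops; a graph with a loop has no
coloring, so there would be nothing to bound. We write $K_n$ for the
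complete graph on $[n]=\{1,\dots,n\}$, so that an $n$-coloring of $G$ is
a graph homomorphism $G\ra K_n$. The cycle $C_{2r+1}$ has the vertex set
$\dz/(2r+1)\dz$ and the edges $\{v,v+1\}$. The following construction is
due to Lov\'asz.

\begin{df}\label{dfhom}
  Let $T$ and $G$ be graphs, with $T$ finite. Let $\eta$ assign to each
  vertex $v$ of $T$ a finite nonempty {\bf list} $\eta(v)\subseteq V(G)$,
  so that for each edge $\{v,w\}$ of $T$ all of $\eta(v)$ is adjacent to
  all of $\eta(w)$. The polyhedral complex $\thom(T,G)$ has one cell for
  each such $\eta$. This cell consists of the families
  $x=(x_v)_{v\in V(T)}$, where $x_v$ is a probability vector on $V(G)$
  with support contained in $\eta(v)$.
\end{df}

The next statement was conjectured by Lov\'asz.

\begin{thm}\label{lovcon}
  {\rm (Babson-Kozlov, \cite{BK1,BK3}).} For $r\geq 1$ and $k\geq -1$,
  every graph $G$ for which $\thom(C_{2r+1},G)$ is $k$-connected
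  satisfies $\chi(G)\geq k+4$.
\end{thm}

The sharper form involves a characteristic class. By a
{\bf free $\zz$-complex} we mean a CW complex $X$ with an involution
which permutes the cells and takes no cell to itself. All involutions are
denoted by $\gamma$, and all coefficients are in~$\zz$. The double cover
$X\ra X/\zz$ has a {\bf first Stiefel-Whitney class}
$\sw(X)\in H^1(X/\zz)$, about which we use two textbook facts. It is
natural with respect to equivariant maps, and for the antipodal sphere
$\sw^d(S^d)$ is the nonzero element of $H^d(\rp^d)=\zz$.

Equip $C_{2r+1}$ with the reflection $\gamma v=-v$, and $K_m$ with the
transposition of $1$ and~$2$. If $T$ is one of these graphs, set
$(\gamma x)_v=x_{\gamma v}$. Since $\gamma$ flips an edge of $T$, and the
two lists on an edge are disjoint, this turns $\thom(T,G)$ into a free
$\zz$-complex. We can now state the main theorem of \cite{BK1}, which is
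the result we reprove.

\begin{thm}\label{thmmain}
  For all $r\geq 1$, $m\geq 2$, $k\geq 0$, and every graph $G$,
\begin{enumerate}
\item[(a)] $\sw^k(\thom(C_{2r+1},G))\neq 0$ implies $\chi(G)\geq k+3$;
\item[(b)] $\sw^k(\thom(K_m,G))\neq 0$ implies $\chi(G)\geq k+m$.
\end{enumerate}
\end{thm}

Besides Theorem~\ref{lovcon}, it has the following consequence.

\begin{crl}\label{crlkm}
  For $m\geq 2$ and $k\geq -1$, every graph $G$ for which $\thom(K_m,G)$
  is $k$-connected satisfies $\chi(G)\geq k+m+1$.
\end{crl}

Part (b), proved in \cite{BK2}, needs only a dimension count, for which
we claim no novelty. The difficulty lies in (a), which amounts to
\begin{equation}\label{eqchar}
\sw^{n-2}(\thom(C_{2r+1},K_n))=0,\qquad\text{for all } n\geq 2.
\end{equation}
Babson and Kozlov proved \eqref{eqchar} for odd $n$ by spectral
sequences,~\cite{BK3}. \v Zivaljevi\'c, \cite{Z}, found a short argument
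for the half of Theorem~\ref{lovcon} which corresponds to even~$n$, by
transporting an edge around the cycle. The first proof of \eqref{eqchar}
for all $n$ is due to Schultz, \cite{S1}, and uses Poincar\'e duality in
a quotient of a product of spheres.

The two simplest earlier proofs known to us both travel along the cycle,
from the edge flipped by $\gamma$ to the vertex fixed by~$\gamma$.
Schultz, \cite[Section~3]{S2}, turns a path in $\thom(K_2,C_{2r+1})$ into
a homotopy between an equivariant map and an invariant one, and then
applies the transfer exact sequence. His argument also compares
$\thom(C_{2r+1},G)$ with $\thom(K_2,G)$ for arbitrary $G$, which we do
not pursue. Kozlov, \cite{Ko}, represents the class in \eqref{eqchar} by
a cocycle attached to the flipped edge. He then defines an auxiliary
cochain for each vertex, finds its coboundary by a case analysis, and
cobounds the cocycle by a telescoping sum.

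We start from Kozlov's cocycle, but we add to it its copies on all the
other edges. The cohomology class does not change, and the cocycle
becomes the zero function. Thus no homotopy or cobounding cochain has to
be constructed, no exact sequence appears, and no boundary of a cell of
$\thom(C_{2r+1},K_n)$ is ever computed. That the class does not change is
an instance of the classical summation over the sheets of a covering of
odd degree, see \cite[Section~3.G]{Ha}. What appears to be new is its
application to the set of edges of the cycle, and the resulting double
count.

\section{Cocycles representing powers of $\sw$}

Two properties of the $\thom$ complexes can be read off
Definition~\ref{dfhom}.
\begin{enumerate}
\item[(1)] The cell $\eta$ is a product of simplices, and its dimension
  is $\sum_v(|\eta(v)|-1)$.
\item[(2)] A coloring $G\ra K_n$ induces a map
  $\thom(T,G)\ra\thom(T,K_n)$, which pushes each probability vector $x_v$
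  forward. It is equivariant for $T=C_{2r+1}$ and for $T=K_m$.
\end{enumerate}

A cellular $k$-cochain is a $\zz$-valued function on the $k$-cells. We
write $\delta$ for the coboundary, and $f^\#$ for the pullback of
cochains along a cellular map~$f$. If $X$ is a free $\zz$-complex, then
the cochain complex of $X/\zz$ is the complex of $\gamma$-invariant
cochains of~$X$. In this sense an invariant cocycle of $X$
{\bf represents} a class in $H^*(X/\zz)$, and two of them represent the
same class if and only if they differ by the coboundary of an invariant
cochain.

The first proposition is also the starting point of \cite{Ko}. We write a
cell $\eta$ of $\thom(K_2,K_n)$ as the pair $(\eta(1),\eta(2))$.

\begin{prop}\label{propedge}
  Let $n\geq 2$. The class $\sw^{n-2}(\thom(K_2,K_n))$ is represented by
  the cochain $u$ which equals $1$ on the cells $([n-1],\{n\})$ and
  $(\{n\},[n-1])$, and $0$ on all other $(n-2)$-cells.
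\end{prop}

\pr The map $(x_1,x_2)\mapsto x_1-x_2$ is a homeomorphism from
$\thom(K_2,K_n)$ onto the $(n-2)$-sphere
$\{y\in{\mathbb R}^n\mid\sum y_i=0,\ \sum|y_i|=2\}$; its inverse splits
$y$ into the positive and the negative part. It takes $\gamma$ to the
antipodal map. So the quotient is $\rp^{n-2}$, and $u$ is the indicator
function of one top cell of the quotient. Therefore $u$ is a cocycle, and
it has the value $1$ on the fundamental cycle, which is the sum of all
top cells. Hence it represents the nonzero element of
$H^{n-2}(\rp^{n-2})$. \qed

\vspace{5pt}

Next, we see that in the naturality of $\sw^k$ one equivariant map may be
replaced by an equivariant family of an odd number of maps.

\begin{prop}\label{propodd}
  Let $X$ and $Y$ be free $\zz$-complexes, and let $E$ be a finite set of
  odd cardinality with an involution. Let $f_e:X\ra Y$, for $e\in E$, be
  cellular maps such that $f_{\gamma e}(\gamma x)=\gamma f_e(x)$. If $u$
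  represents $\sw^k(Y)$, then $\sum_{e\in E}f_e^\#u$ represents
  $\sw^k(X)$.
\end{prop}

\pr Let $a$ represent $\sw^k(X)$. With the diagonal action $X\times E$ is
a free $\zz$-complex, and both maps $(x,e)\mapsto x$ and
$(x,e)\mapsto f_e(x)$ are equivariant. By naturality, the pullbacks of
$a$ and of $u$ both represent $\sw^k(X\times E)$, so they differ by
$\delta b$ for some invariant cochain~$b$. On $X\times\{e\}$ this reads
$f_e^\#u=a+\delta b_e$, where $b_e$ is the restriction of~$b$. Since
$|E|$ is odd, summation gives
\[
\sum_{e\in E}f_e^\#u=a+\delta\sum_{e\in E}b_e,
\]
and $\sum_e b_e$ is invariant because $\gamma^\#b_e=b_{\gamma e}$. \qed

\section{The double count and the proof of the Lov\'asz Conjecture}

\nin{\bf Proof of \eqref{eqchar}.} Let $E$ be the set of the $2r+1$ edges
of $C_{2r+1}$. For $e=\{v,v+1\}$ consider the projection
\[
f_e:\thom(C_{2r+1},K_n)\ra\thom(K_2,K_n),\qquad f_e(x)=(x_v,x_{v+1}).
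\]
It is cellular, and since $\gamma e=\{-v-1,-v\}$, we have
$f_{\gamma e}(\gamma x)=(x_{v+1},x_v)=\gamma f_e(x)$. By
Propositions~\ref{propedge} and~\ref{propodd}, the class in
\eqref{eqchar} is represented by $\sum_{e\in E}f_e^\#u$.

Let $\eta$ be an $(n-2)$-cell. The map $f_e$ projects it onto the cell
$(\eta(v),\eta(v+1))$, homeomorphically if the latter has dimension
$n-2$. So $(f_e^\#u)(\eta)=1$ if and only if the two lists on $e$ are
$[n-1]$ and $\{n\}$, in either order. Adjacent lists are nonempty and
disjoint, so this happens if and only if an end of $e$ has the list
$[n-1]$, and no edge has two such ends. Every vertex lies on two edges,
hence
\begin{equation}\label{eqcount}
\sum_{e\in E}(f_e^\#u)(\eta)=2\cdot\bigl|\{v\mid\eta(v)=[n-1]\}\bigr|=0
\quad\text{in }\zz.
\end{equation}
Thus the class is represented by the zero cochain. \qed

\begin{rem}
  {\rm For $n=2$, equation \eqref{eqchar} says that
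  $\thom(C_{2r+1},K_2)$ is empty, and \eqref{eqcount} is the count from
  the first paragraph of Section~\ref{sect_intr}.}
\end{rem}

\nin{\bf Proof of Theorem~\ref{thmmain}.} Let $T$ be $C_{2r+1}$ or $K_m$.
Assume that $\sw^k(\thom(T,G))\neq 0$, and that $G$ has an $n$-coloring.
By property (2) and naturality, $\sw^k(\thom(T,K_n))\neq 0$. In
particular $\thom(T,K_n)$ is nonempty, so $n\geq 2$.

\nin(a) For $T=C_{2r+1}$, all powers of $\sw$ from the $(n-2)$nd on
vanish by \eqref{eqchar}. Hence $k\leq n-3$.

\nin(b) For $T=K_m$, the $m$ lists of a cell are pairwise disjoint
subsets of $[n]$. By property (1), $\thom(K_m,K_n)/\zz$ has dimension at
most $n-m$. Hence $k\leq n-m$. \qed

\vskip7pt

\nin{\bf Proof of Theorem~\ref{lovcon} and Corollary~\ref{crlkm}.} Let
$X$ be a $k$-connected free $\zz$-complex, $k\geq -1$. Since $X$ is
nonempty, there is an equivariant map $S^0\ra X$. For $j\leq k$, an
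equivariant map $S^j\ra X$ extends over one hemisphere of $S^{j+1}$ by
connectivity, and over the other one by symmetry. This yields an
equivariant map $S^{k+1}\ra X$, so $\sw^{k+1}(X)\neq 0$ by naturality.
Both statements now follow from Theorem~\ref{thmmain}, with $k+1$ in
place of~$k$. \qed

\end{document}
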